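\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{{\rm pen}}
\newcommand{\dpen}{\partial_{\rm pen}}
\newcommand{\row}{{\rm row}}
\newcommand{\col}{{\rm col}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\lin}{{\rm lin}}
\newcommand{\aff}{{\rm aff}}
\newcommand{\dir}{\overrightarrow{\rm aff}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\ri}{{\rm ri}}

\title{A Midpoint Argument for Pattern Recovery in Thresholded Penalized
Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

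\begin{document}

\maketitle

\begin{abstract}
We study least-squares estimation penalized by a real-valued polyhedral
gauge. Graczyk, Schneider, Skalski and Tardivel showed that, under uniform
uniqueness, every accessible pattern can be recovered by thresholding once
the noise and the tuning parameter are small. We give a short proof of this
theorem that needs neither boundedness nor convergence of the estimators. If
the noise and the tuning parameter are both doubled, the resulting minimizer
eventually shares a subgradient with the true parameter. The midpoint of these
two vectors then solves the original problem and has the required pattern.
Uniqueness enters only in the last line, and the argument also yields a version
for arbitrary designs with an explicit noise level. The identity behind the
midpoint step gives brief proofs of the other three theorems of the same article.
\end{abstract}

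\section{Introduction} \label{sec:intro}

Suppose that a response is generated according to
$$
y = X\beta + \eps,
$$
with a known matrix $X \in \R^{n \times p}$, an unknown parameter $\beta \in
\R^p$ and noise $\eps \in \R^n$. Polyhedral penalties are used to reveal
discrete features of $\beta$, such as its signs for the LASSO, its ordered
clusters for SLOPE, or its jumps for total variation. Building on
\citet{ST22}, \citet{GSST26} treat all such features at once by identifying
the \emph{pattern} of a vector with the subdifferential of the penalty at that
vector. A pattern is \emph{accessible} if some response produces it.

The penalized estimator may fail to recover an accessible pattern even in the
absence of noise. Theorem~5.1 of \citet{GSST26}\footnote{Statement numbers
refer to the arXiv versions of the articles cited.} shows that thresholding
removes this obstacle: under uniform uniqueness, an accessible pattern is
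nested in the pattern of the estimator when the noise and the tuning parameter
are small, whatever their ratio. We regard this as the main theorem of that
article, and our purpose is to prove it more simply.

The known proof first establishes that the estimators converge to $\beta$.
Since $X$ may have a kernel and the penalty need not be coercive, this takes
several steps. The penalties are bounded by comparison with a least-squares
solution, and a compactness lemma bounds the estimators. Their accumulation
points are identified through an analytic characterization of accessibility and
an auxiliary penalized problem. A further lemma converts convergence into
nesting \citep[Proposition~4.2 and Lemmas~B.2, B.5--B.7]{GSST26}. The theorem
extends a result of \citet{TB22} on the thresholded LASSO. Related nesting
results for mirror-stratifiable penalties, which also rest on the local
structure around $\beta$, are due to \citet{FMP18}.

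We bypass the convergence of the estimators, and with it all of these steps.
Instead we \emph{construct} a minimizer with the right pattern, as the midpoint
of $\beta$ and a minimizer for doubled noise and doubled tuning parameter. The
proof uses the first-order optimality condition, the fact that there are
finitely many patterns, and an elementary identity for the subdifferential at a
sum. No vector has to be controlled in the directions of $\ker(X)$.

The ingredients have precedents. The identity is a standard property of support
functions. Optimality conditions are averaged in \citet[Lemma~B.4]{GSST26},
there for two minimizers with the same pattern and in order to prove a necessary
condition for recovery. The existence of the shared subgradient is a form of the
principle of \citet{MM79} that a slightly perturbed linear program has its
solutions among those of the original one, here applied on the dual side. For
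the LASSO, \citet[Section~2]{DP15} study the dual solution at low noise. Under
rank and genericity assumptions, and for noise bounded by a multiple of the
tuning parameter, they obtain a formula for the minimizer that is affine in these
two quantities, so that in their regime the midpoint relation can be read off.
Our contribution is the observation that this relation can be verified directly,
for every polyhedral gauge, and that it implies the theorem.

Section~\ref{sec:setting} fixes the notation, and Section~\ref{sec:nested}
presents the main theorem together with a version that does not assume
uniqueness. Section~\ref{sec:further} covers the remaining three theorems of
\citet{GSST26}, and Section~\ref{sec:concl} closes the article.
Appendix~\ref{app:facts} collects textbook facts. The proofs are in
Appendix~\ref{app:proofs}, beginning with that of the main theorem.

\section{Setting and Notation} \label{sec:setting}

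Throughout, $X \in \R^{n \times p}$ is arbitrary and $\pen$ is a real-valued
polyhedral gauge, that is,
$$
\pen(b) = \max\{u_1'b,\dots,u_k'b\} = \max_{s \in B^*} s'b,
\qquad B^* = \conv\{u_1,\dots,u_k\},
$$
where $u_1 = 0$ and $u_2,\dots,u_k \in \R^p$. For $y \in \R^n$ and $\lambda >
0$, we write
$$
S_\lambda(y) = \operatorname*{Arg\,min}_{b \in \R^p}\;
\frac12\|y - Xb\|_2^2 + \lambda\,\pen(b).
$$
\emph{Uniform uniqueness} means that $S_\lambda(y)$ is a singleton for every
$y$. This property does not depend on $\lambda$, because $S_\lambda(y) =
\lambda S_1(y/\lambda)$.

The subdifferential of the penalty and the optimality condition are
\begin{gather}
\dpen(b) = \{s \in B^* : s'b = \pen(b)\} = \conv\{u_l : u_l'b = \pen(b)\},
\label{eq:subdiff} \\
b \in S_\lambda(y) \iff \frac1\lambda X'(y - Xb) \in \dpen(b).
\label{eq:kkt}
\end{gather}
Both formulas are classical and are derived in Appendix~\ref{app:facts}. By
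\eqref{eq:subdiff}, the subdifferentials are the non-empty faces of $B^*$, there
are finitely many of them, and $\dpen(\alpha b) = \dpen(b)$ for $\alpha > 0$.

\begin{definition}[Patterns, nesting and accessibility]
The \emph{pattern class} of $\beta$ is $C_\beta = \{b \in \R^p : \dpen(b) =
\dpen(\beta)\}$. The pattern of $\beta$ is \emph{nested} in that of $b$, or
$\beta$ is a \emph{thresholded version} of $b$, if $\dpen(b) \subseteq
\dpen(\beta)$. The pattern of $\beta$ is \emph{accessible} if $S_\lambda(y)$
meets $C_\beta$ for some $y \in \R^n$ and $\lambda > 0$.
\end{definition}

These notions are those of \citet{GSST26}. We denote the column space of $X$ by
$\col(X)$ and its row space by $\row(X) = \col(X') = \col(X'X)$. For a set $A$,
we write $\lin(A)$, $\aff(A)$ and $\ri(A)$ for its linear span, affine hull and
relative interior, and $\dir(A)$ for the vector space parallel to $\aff(A)$. The
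normal cone of $B^*$ at $s \in B^*$ is $N_{B^*}(s) = \{b : b'(v - s) \leq 0
\text{ for all } v \in B^*\}$.

\section{Nested Patterns and Recovery by Thresholding} \label{sec:nested}

We start with a way of producing nested patterns that does not require two
vectors to be close.

\begin{lemma} \label{lem:sum}
If $a, b \in \R^p$ have a common subgradient, then
$$
\dpen\Big(\frac{a+b}{2}\Big) = \dpen(a+b) = \dpen(a) \cap \dpen(b).
$$
\end{lemma}

For the $\ell_1$-norm, two vectors have a common subgradient if and only if they
have opposite signs in no component. The lemma then says that their midpoint
carries every non-zero sign of either vector. We can now state the main theorem,
which is Theorem~5.1 of \citet{GSST26} with unchanged assumptions and conclusion.

\begin{theorem}[Accessibility suffices after thresholding] \label{thm:main}
Suppose that uniform uniqueness holds and that the pattern of $\beta \in \R^p$
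is accessible. Let $\eps_r \to 0$ in $\R^n$, let $0 < \lambda_r \to 0$, and let
$\hat\beta_r$ be the element of $S_{\lambda_r}(X\beta + \eps_r)$. Then there is
an index $r_0$ such that
$$
\dpen(\hat\beta_r) \subseteq \dpen(\beta) \quad \text{for all } r \geq r_0.
$$
\end{theorem}

The proof has the following geometric reading. Let $b_r$ be the minimizer for
noise $2\eps_r$ and tuning parameter $2\lambda_r$. Its optimality is certified
by a point $s_r$ at which $\row(X)$ meets the face $\dpen(b_r)$. As linear
functions on $\row(X)$, the vectors $b_r$ and $\beta$ are almost equal, and this
eventually forces $s_r$ onto the face $\dpen(\beta)$ as well. The same point
$s_r$ then certifies the midpoint for the original problem, so that
$$
\hat\beta_r = \frac{\beta + b_r}{2}
\qquad \text{and} \qquad
\dpen(\hat\beta_r) = \dpen(\beta) \cap \dpen(b_r).
$$

\subsection*{An explicit noise level without uniqueness}

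The set $D = \{z \in \col(X) : X'z \in B^*\}$ is a polytope, being linearly
isomorphic to $\row(X) \cap B^*$. Put $R = \max_{z \in D}\|z\|_2$. Let
$\Delta_\beta$ be the smallest positive value of $\pen(\beta) - w'X\beta$ over
the vertices $w$ of $D$, with $\Delta_\beta = \infty$ if there is no such value.

\begin{proposition} \label{prop:explicit}
Let the pattern of $\beta$ be accessible, and let $\eps \in \R^n$ and $\lambda >
0$ satisfy
$$
4R\,(\|\eps\|_2 + \lambda R) < \Delta_\beta.
$$
Then some $\hat\beta \in S_\lambda(X\beta + \eps)$ satisfies $\dpen(\hat\beta)
\subseteq \dpen(\beta)$.
\end{proposition}

Since $\Delta_{\alpha\beta} = \alpha\Delta_\beta$ for $\alpha > 0$, the
proposition also covers a strong signal with fixed noise and fixed tuning
parameter. Without uniqueness, its conclusion need not hold for every minimizer.

\begin{example}
Take the LASSO with $X = (1 \;\; 1)$, $\beta = (1,1)'$, $\eps = 0$ and $0 <
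\lambda < 2$. The minimizers form the segment from $(2-\lambda,0)'$ to
$(0,2-\lambda)'$. The inner points of this segment have the pattern of $\beta$,
but that pattern is not nested in the pattern of either endpoint.
\end{example}

\section{Pattern Classes, Noiseless Recovery and Uniform Uniqueness}
\label{sec:further}

Lemma~\ref{lem:sum} also shortens the proofs of Theorems~3.2, 4.6 and~6.1 of
\citet{GSST26}, which we state in this order. None of them is needed for
Theorem~\ref{thm:main}. Here we only condense known arguments and do not claim a
new method.

The first result identifies the pattern classes with the relatively open cones of
the normal fan of $B^*$. The description of their linear span is also discussed
by \citet{HWBK24}.

\begin{theorem} \label{thm:cones}
For all $\beta \in \R^p$ and $s \in \ri(\dpen(\beta))$, we have $C_\beta =
\ri(N_{B^*}(s))$ and $\lin(C_\beta) = \dir(\dpen(\beta))^\perp$.
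\end{theorem}

The second result explains why thresholding is needed. The \emph{noiseless
recovery condition} asks that $S_\lambda(X\beta)$ meet $C_\beta$ for some
$\lambda > 0$. It generalizes the irrepresentability condition for the LASSO,
whose necessity appears in \citet{W09}.

\begin{theorem} \label{thm:half}
Let $\eps$ be a random vector with the same distribution as $-\eps$. If the
noiseless recovery condition fails for $\beta$, then
$$
\mathbb{P}\big(S_\lambda(X\beta + \eps) \cap C_\beta \neq \varnothing
\text{ for some } \lambda > 0\big) \leq 1/2.
$$
\end{theorem}

The third result characterizes the uniqueness assumption of
Theorem~\ref{thm:main}. For polyhedral norms it is due to \citet{ST22}, and
\citet{EDA24} extend it to convex piecewise linear penalties. Our proof keeps
the dimension count used by \citet{GSST26} and \citet{EDA24}.

\begin{theorem} \label{thm:unique}
Uniform uniqueness holds if and only if every face $F$ of $B^*$ that meets
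$\row(X)$ satisfies $\dim(F) \geq \dim(\ker(X))$.
\end{theorem}

\section{Conclusion} \label{sec:concl}

For small noise and a small tuning parameter, the nesting of an accessible
pattern follows from an exact identity: a penalized minimizer is the average of
the true parameter and another vector with which that parameter shares a
subgradient. Uniform uniqueness serves only to identify this minimizer with the
estimator. As in the original theorem, the conclusion is that a suitable
thresholded version exists, and choosing it from the data is a separate
question.

\appendix

\section{Appendix -- Textbook facts} \label{app:facts}

Theorem~\ref{thm:main} needs only \eqref{eq:subdiff} and \eqref{eq:kkt}, whose
usual derivations we recall.

A vector $s$ is a subgradient of $\pen$ at $b$ if and only if $b$ maximizes $c
\mapsto s'c - \pen(c)$. This function is positively homogeneous, so the
condition means that it is non-positive everywhere and zero at $b$. By
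separation, it is non-positive everywhere exactly when $s \in B^*$. Moreover, a
convex combination $s$ of the $u_l$ satisfies $s'b = \pen(b)$ exactly when every
$u_l$ with positive weight does. This gives \eqref{eq:subdiff}.

For \eqref{eq:kkt}, let $s = X'(y - Xb)/\lambda$. Passing from $b$ to $b + h$
changes the objective function by
$$
\tfrac12\|Xh\|_2^2 + \lambda\big(\pen(b+h) - \pen(b) - s'h\big).
$$
This is non-negative if $s \in \dpen(b)$. Conversely, if $b$ is a minimizer,
replace $h$ by $\delta h$ with $0 < \delta < 1$, use the convexity of $\pen$,
divide by $\delta$ and let $\delta \to 0$ to obtain $\pen(b+h) - \pen(b) \geq
s'h$.

The following facts are used only for Proposition~\ref{prop:explicit} and
Theorem~\ref{thm:unique}. The intersection of a polytope with a subspace is a
polytope, and a face of a face is a face \citep[Theorem~1.1 and
Proposition~2.3]{Z95}. Every point of a polytope lies in the relative interior
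of one of its faces, and a linear image of a polyhedron is a polyhedron, hence
closed \citep[Theorems~18.2 and~19.3]{R70}. The last fact shows that
$S_\lambda(y)$ is never empty. Indeed, the set $\{(Xb,\tau) : b \in \R^p,\ \tau
\geq \pen(b)\}$ is closed and $\tau \geq 0$ on it, so the function $(\mu,\tau)
\mapsto \frac12\|y - \mu\|_2^2 + \lambda\tau$ has compact sublevel sets there.

\section{Appendix -- Proofs} \label{app:proofs}

\subsection{Proofs for Section~\ref{sec:nested}}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Every $s \in B^*$ satisfies $s'(a+b) \leq \pen(a) + \pen(b)$, with equality if
and only if $s \in \dpen(a) \cap \dpen(b)$. This intersection is non-empty, so it
is the set of maximizers of $s'(a+b)$ over $B^*$, which is $\dpen(a+b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By accessibility and \eqref{eq:kkt}, there is $t \in \row(X) \cap
\dpen(\beta)$. Take $b_r \in S_{2\lambda_r}(X\beta + 2\eps_r)$. Again by
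\eqref{eq:kkt},
$$
s_r := \frac{1}{2\lambda_r} X'(X\beta + 2\eps_r - Xb_r)
\in \row(X) \cap \dpen(b_r).
$$

1) \emph{Eventually $s_r \in \dpen(\beta)$.} As $B^*$ is bounded, $X'X(b_r -
\beta) = 2X'\eps_r - 2\lambda_r s_r \to 0$. Hence $v'b_r \to v'\beta$ for each
fixed $v \in \row(X) = \col(X'X)$. There are finitely many subdifferentials, so
from some index $r_0$ on, every term of the sequence $(\dpen(b_r))_r$ occurs in it
infinitely often. Fix $r \geq r_0$. For the infinitely many $m$ with $\dpen(b_m)
= \dpen(b_r)$, we have
$$
s_r'b_m = \pen(b_m) \geq t'b_m.
$$
Letting $m \to \infty$ along these indices gives $s_r'\beta \geq t'\beta =
\pen(\beta)$, so that $s_r \in \dpen(\beta)$.

\smallskip

2) \emph{The midpoint is the estimator.} Let $r \geq r_0$ and $c_r = (\beta +
b_r)/2$. By 1) and Lemma~\ref{lem:sum},
$$
\frac{1}{\lambda_r} X'(X\beta + \eps_r - Xc_r) = s_r
\in \dpen(\beta) \cap \dpen(b_r) = \dpen(c_r).
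$$
Thus $c_r \in S_{\lambda_r}(X\beta + \eps_r)$ by \eqref{eq:kkt}, and
$\dpen(c_r) \subseteq \dpen(\beta)$. By uniqueness, $c_r = \hat\beta_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
Projecting $\eps$ orthogonally onto $\col(X)$ does not change the minimizers and
does not increase $\|\eps\|_2$, so we assume $\eps \in \col(X)$. By
accessibility, there is $z_0 \in D$ with $X'z_0 \in \dpen(\beta)$. Take $b \in
S_{2\lambda}(X\beta + 2\eps)$ and put $z = (X\beta + 2\eps - Xb)/(2\lambda)$. By
\eqref{eq:kkt}, we have $z \in D$ and $z'Xb = \pen(b)$. Also,
$$
\|X(b - \beta)\|_2 = 2\|\eps - \lambda z\|_2 \leq 2(\|\eps\|_2 + \lambda R).
$$
Write $z$ as a convex combination of vertices of $D$ with positive weights. Each
vertex $w$ that occurs satisfies $w'Xb = \pen(b) \geq z_0'Xb$, and therefore
$$
0 \leq \pen(\beta) - w'X\beta = (z_0 - w)'X\beta
\leq (z_0 - w)'X(\beta - b) \leq 4R(\|\eps\|_2 + \lambda R) < \Delta_\beta.
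$$
The definition of $\Delta_\beta$ forces $w'X\beta = \pen(\beta)$ for all these
$w$, so $X'z \in \dpen(\beta) \cap \dpen(b)$. For $\hat\beta = (\beta + b)/2$,
this intersection equals $\dpen(\hat\beta)$ by Lemma~\ref{lem:sum}. Since $X\beta
+ \eps - X\hat\beta = \lambda z$, the claim follows from \eqref{eq:kkt}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:further}}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $F = \dpen(\beta)$, $N = N_{B^*}(s)$ and $L = \dir(F)^\perp$, so that $L$
consists of those $b$ for which $v \mapsto v'b$ is constant on $F$. A linear
function whose maximum over $F$ is attained at $s \in \ri(F)$ is constant on $F$.
Hence
$$
C_\beta \subseteq N = \{b : s \in \dpen(b)\}
= \{b : F \subseteq \dpen(b)\} \subseteq L.
$$
By \eqref{eq:subdiff}, $C_\beta = \{b \in L : u_l'b < s'b \text{ for all } u_l
\notin F\}$, which is a non-empty open subset of $L$. It follows that
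$\lin(C_\beta) = \aff(N) = L$ and $C_\beta \subseteq \ri(N)$. Conversely, let $b
\in \ri(N)$. Then $b - \delta\beta \in N$ for small $\delta > 0$, and
Lemma~\ref{lem:sum} gives $\dpen(b) = \dpen(b - \delta\beta) \cap
\dpen(\delta\beta) = F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By \eqref{eq:kkt}, the event in question is $\{\eps \in E\}$, where
$$
E = \{X(b - \beta) + \lambda z : b \in C_\beta,\ \lambda > 0,\
X'z \in \dpen(\beta)\}.
$$
This set is Borel, being a continuous image of a $\sigma$-compact set. Suppose
that both $e$ and $-e$ lie in $E$. Then $X'(X\beta \pm e - Xb_\pm) \in
\lambda_\pm\dpen(\beta)$ for some $b_\pm \in C_\beta$ and $\lambda_\pm > 0$. The
midpoint $b = (b_+ + b_-)/2$ lies in $C_\beta$ by Lemma~\ref{lem:sum}. Averaging
the two relations gives $X'(X\beta - Xb) \in \frac12(\lambda_+ +
\lambda_-)\dpen(b)$, so the noiseless recovery condition holds, contrary to the
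assumption. Thus $E$ and $-E$ are disjoint, and they have equal probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
($\implies$) Let the face $F = \dpen(\beta)$ contain $X'z$. By \eqref{eq:kkt},
every $b \in C_\beta$ with $Xb = X\beta$ lies in $S_1(X\beta + z)$, and hence
equals $\beta$. By Theorem~\ref{thm:cones}, $C_\beta$ is open in
$\dir(F)^\perp$, so this space meets $\ker(X)$ only in $0$. Therefore $p -
\dim(F) + \dim(\ker(X)) \leq p$.

\smallskip

($\impliedby$) As minimizers always exist, failure of uniform uniqueness gives
two distinct vectors $a, b \in S_\lambda(y)$. Strict convexity of the squared
norm yields $Xa = Xb$. By \eqref{eq:kkt} and Lemma~\ref{lem:sum}, $G = \dpen(a)
\cap \dpen(b)$ is then a face of $B^*$ that meets $\row(X)$. Choose $s \in G \cap
\row(X)$ of maximal Euclidean norm, and let $F$ be the face of $G$ with $s \in
\ri(F)$. If $v \in \row(X) \cap \dir(F)$, then $s \pm \delta v \in G \cap
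\row(X)$ for small $\delta > 0$, and maximality forces $v = 0$. The non-zero
vector $a - b$ is orthogonal to $\row(X)$. It is also orthogonal to $\dir(F)$,
because both $v \mapsto v'a$ and $v \mapsto v'b$ are constant on $G$. Hence
$\rk(X) + \dim(F) < p$, so $F$ is a face of $B^*$ that meets $\row(X)$ and has
$\dim(F) < \dim(\ker(X))$.
\end{proof}

\end{document}
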